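\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\historynote}{\par\medskip\noindent\textbf{Historical note.} }

\begin{document}

\title{The spectral theorem characterizes quantum probability}
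\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spectral theorem, taken as an axiom about transition probabilities, forces Hilbert space and the Born rule.
Suppose that, in a transition probability space in the sense of Mielnik, every finite real combination of elementary observables can be diagonalized.
Then every irreducible component with three mutually orthogonal states is the projective space of a real, complex or quaternionic Hilbert space, or the octonionic plane, with its usual probabilities.
The dimension may be infinite, and no covering law, group of symmetries or topology is assumed.
Symmetry of the transition probability can be relaxed to double stochasticity together with a continuity condition.

For events that need not be atomic but carry an a priori probability, the same axiom yields the projections of a JBW-algebra with a trace, and so excludes interference of third order.
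We also show that the product rule for conditional probabilities can take the place of the hypotheses of Sol\`er's theorem: in a hermitian space of any dimension at least three, it forces the scalars to be dense in $\RR$, $\CC$ or $\HH$.
\end{abstract}
\maketitle

\begin{center}{\small\scshape Overview}\end{center}
\begin{quote}\small
Gleason's theorem derives quantum probabilities from Hilbert space.
The opposite task, to derive Hilbert space from properties of probabilities, is as old as quantum logic.
The known derivations usually combine a spectral axiom, which says that a sum of observables can again be measured, with a structural axiom.
The latter may be the bilinearity of a product, the modular or covering law, the preservation of purity by filters, or the existence of many symmetries.

We show that, when transition probabilities are symmetric, the structural axiom is unnecessary.
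The reason is a differentiation.
If an observable is perturbed by a nonnegative one, the rate of change of each eigenvalue is an expectation, and is therefore nonnegative.
So a difference of two elementary observables has at most one positive and one negative eigenvalue, and two pure states always lie in a system with two levels.
Projective geometry, the rule for conditioning and the Born formula follow in turn.
\end{quote}

\tableofcontents

\section*{Introduction}

We characterize countably additive quantum probability by axioms that mention only probabilities.
The vectors, the scalars, the inner product and the completeness of the space are all obtained as conclusions.

Our starting point is the axiomatization of Aubone and Iovino~\cite{AI}, whose standard models are the lattices of closed subspaces of a separable infinite-dimensional complex Hilbert space with the measures of Gleason's theorem~\cite{Gleason}.
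The Hilbert space is built into that theory, as a sort of vectors over prescribed scalars.
The classical way of avoiding this, recalled in their Appendix~A, starts from an abstract lattice of events.
One postulates the covering law in order to obtain a hermitian space over a division ring.
One then postulates completeness of the lattice and an infinite orthonormal sequence in order to apply Sol\`er's theorem~\cite{Soler,Holland}.
Probability plays no part in these postulates, and the last of them excludes finite dimension.
Aubone and Iovino also show that completeness cannot be expressed in the infinitary language of the lattice~\cite[Proposition~1.1]{AI}.
We ask whether the probabilities can do the work of all these postulates.

This question has a long history.
Jordan, von Neumann and Wigner assumed that the polarization of the squaring map on observables is bilinear~\cite{JNW}.
In his theory of transition probabilities, von Neumann assumed a modular lattice with many automorphisms~\cite{vN}.
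Mielnik isolated the elementary axioms of a transition probability space, which have many models that are not quantum~\cite{Mielnik}.
Landsman recovered Hilbert space from them by requiring, among other things, that two states in a sector span a Bloch sphere~\cite{Landsman}.

The closest earlier work begins with a spectral axiom.
Alfsen and Shultz obtained a Jordan algebra from spectral theory and symmetric transition probabilities under the further hypothesis that filters send pure states to pure states~\cite{AS78,ASbook}; Araki used the same hypothesis~\cite{Araki}.
In the absence of pure states, Alfsen and Shultz assumed an identity between filters~\cite{AS79}, while Connes, and Bellissard and Iochum, assumed a homogeneity property of the positive cone~\cite{Connes,BI}.
In finite dimension, Barnum, M\"uller and Ududec combined spectrality with a group acting transitively on frames and with the absence of third-order interference~\cite{BMU}.
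Barnum and Hilgert removed the last of these hypotheses by means of the classification of polar representations~\cite{BH}, so that their theorem depends on the group and on finite dimension.
We keep the spectral axiom and the symmetry of transition probabilities, and remove all the further hypotheses just listed.

\subsection*{Main results of the paper}
Let $X$ be a nonempty set and let $T\colon X\times X\to[0,1]$ be a function.
We read $T(p,q)$ as the probability that a system prepared in the state $p$ passes the test for $q$.
We write $p\perp q$ when $T(p,q)=0$, and call a maximal set of mutually orthogonal points a \emph{frame}.
The pair $(X,T)$ is a \emph{transition probability space} if it satisfies the following axioms.
\begin{enumerate}[label=(T\arabic*)]
\item $T(p,q)=1$ exactly when $p=q$, and $T(p,q)=0$ exactly when $T(q,p)=0$.
\item $\sum_{r\in B}T(p,r)=1$ for every point $p$ and every frame $B$.
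\end{enumerate}
Mielnik's definition requires in addition that $T$ be symmetric.
The \emph{sectors} of $X$ are the connected components of the relation $\not\perp$, and $X$ is \emph{irreducible} if it has only one sector.

For $q\in X$, let $\hat q$ be the function $p\mapsto T(p,q)$, and let $A$ be the real linear span of these functions.
A frame $B$ \emph{diagonalizes} $a\in A$ if
\[
a(p)=\sum_{r\in B}T(p,r)\,a(r)\qquad(p\in X).
\]
The space is \emph{spectral} if it satisfies one more axiom.
\begin{enumerate}[label=(S)]
\item Every element of $A$ is diagonalized by some frame.\\
\emph{A real combination of expectations is the expectation of a single measurement.}
\end{enumerate}
Symmetry can be weakened.
We call the space \emph{balanced} if it has the following two properties, which every symmetric spectral space has (Lemma~\ref{lem:sym}).
\begin{enumerate}[label=(D\arabic*)]
\item $\sum_{r\in B}T(r,q)=1$ for every point $q$ and every frame $B$.\\
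\emph{The uniform ensemble over a frame does not depend on the frame.}
\item If $T(p_n,q)\to1$, then $T(p_n,r)\to T(q,r)$ for every $r$.
\end{enumerate}

\begin{mainthm}[Hilbert space from the spectral theorem]\label{thm:A}
Let $(X,T)$ be a spectral transition probability space that is symmetric or, more generally, balanced.
Every sector that contains three mutually orthogonal points is isomorphic to one of the following:
\begin{enumerate}
\item the set of all rays of a Hilbert space over $\RR$, $\CC$ or $\HH$, with
\[
T(x,y)=\frac{|\ip xy|^2}{\|x\|^2\|y\|^2};\tag{Born}
\]
\item the set of minimal projections of the exceptional Jordan algebra $H_3(\OO)$, with $T(p,q)=\Tr(p\circ q)$.
\end{enumerate}
\end{mainthm}

These spaces satisfy the axioms, by Parseval's identity and the ordinary spectral theorem.
The remaining sectors are single points and spheres (Remark~\ref{rem:two}).

Our second theorem dispenses with pure states.
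Let $V$ be a real Hilbert space with a distinguished unit vector $1$, and let $\cP$ be a subset of $V$ with dense linear span, whose elements we call \emph{events}.
We read $\ip ef$ as the a priori probability that $e$ and then $f$ occur.
An \emph{observable} is a countably additive map $E$ from the Borel subsets of $\RR$ to $V$, with values in $\cP$ and with $E(\RR)=1$.
Its \emph{mean} is the vector $\int\lambda\,dE(\lambda)$, when this integral converges in $V$.
\begin{enumerate}[label=(E\arabic*)]
\item If $e$ is an event, then so is $e'=1-e$, and $\ip e{e'}=0$.
\item $\ip ef\ge0$ for all events $e$ and $f$.
\item Every finite real combination of events is the mean of an observable.
\end{enumerate}

\begin{mainthm}[Jordan algebras from the spectral theorem]\label{thm:B}
Assume \textup{(E1)--(E3)}.
Then a dense subspace $J$ of $V$ is a JBW-algebra with unit $1$, whose set of projections is the closure of $\cP$.
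The functional $\tau(a)=\ip a1$ is a faithful normal tracial state on $J$, and $\ip ab=\tau(a\circ b)$.
\end{mainthm}

A JBW-algebra is the direct sum of a weakly closed Jordan algebra of self-adjoint operators on a Hilbert space and an algebra of functions with values in $H_3(\OO)$~\cite{HOS}.
The models of (E1)--(E3) include the classical probability spaces and the factors of type $\mathrm{II}_1$.
Already in finite dimension, Theorem~\ref{thm:B} strengthens the theorems of Alfsen and Shultz and of Barnum and Hilgert (Corollary~\ref{cor:finite}).

The third theorem, which is one step in the proof of Theorem~\ref{thm:A}, assumes nothing spectral.
A \emph{hermitian space} is a left vector space $W$ over a division ring $D$ with involution, equipped with a hermitian form for which no nonzero vector is orthogonal to itself.
We denote a ray by any vector that spans it.

\begin{mainthm}[Conditional probability determines the scalars]\label{thm:C}
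Let $W$ be a hermitian space of dimension at least three over an arbitrary division ring $D$.
Let $T$ assign a number in $[0,1]$ to each ordered pair of rays, with $T(x,x)=1$, and with $T(x,y)=0$ exactly when $x\perp y$.
Suppose that, for all mutually orthogonal nonzero vectors $x,y,z$,
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item $T(x+y,x)+T(x+y,y)=1$;
\item $T(x+y+z,x)=T(x+y+z,x+y)\,T(x+y,x)$.
\end{enumerate}
Then $D$ can be identified with a dense subring of $\FF=\RR$, $\CC$ or $\HH$, and $W$ with a dense $D$-subspace of a Hilbert space over $\FF$, in such a way that $T$ is given by \textup{(Born)}.
\end{mainthm}

Condition (L2) is the product rule for conditional probabilities.
The theorem requires neither completeness nor any orthonormal vectors, and it applies to finite-dimensional spaces and to countable ones.

\subsection*{Organization of the paper}
Section~\ref{sec:setting} collects the elementary geometry.
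The covering law, which is the main step, is proved in Section~\ref{sec:covering}, and the product rule in Section~\ref{sec:conditioning}.
Sections~\ref{sec:B} and~\ref{sec:C}, on Theorems~\ref{thm:B} and~\ref{thm:C}, can each be read on their own.
We assemble the proof of Theorem~\ref{thm:A} in Section~\ref{sec:A}, and discuss the hypotheses in Section~\ref{sec:remarks}.

\section{The geometric setting}\label{sec:setting}

The axioms give a notion of subspace and a notion of dimension at once.
They do not at once say that two points lie in a subspace of finite dimension.
Before describing the subspaces, we reduce the symmetric case of Theorem~\ref{thm:A} to the balanced one.

\begin{lemma}\label{lem:sym}
If $(X,T)$ is spectral and symmetric, then $A$ has an inner product with $\ip{\hat p}{\hat q}=T(p,q)$, and $(X,T)$ is balanced.
\end{lemma}

\begin{proof}
The formula defines a symmetric bilinear form, since it gives $\ip a{\hat q}=a(q)$.
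If $B$ diagonalizes $a=\sum_ic_i\hat q_i$, then
\[
\ip aa=\sum_ic_i\sum_{r\in B}T(q_i,r)a(r)=\sum_{r\in B}a(r)^2,
\]
which is positive unless $a=0$.
The Cauchy--Schwarz inequality gives $|T(p,r)-T(q,r)|^2\le2-2T(p,q)$, and hence (D2).
Property (D1) is (T2).
\end{proof}

Until the end of Section~\ref{sec:conditioning}, the space $(X,T)$ is spectral and balanced.
For $Q\subseteq X$, let $Q^\perp$ be the set of points orthogonal to all points of $Q$.
A \emph{flat} is a set $M=F^{\perp\perp}$, where $F$ is a finite orthogonal set.
A \emph{basis} of $M$ is a maximal orthogonal subset of $M$.

\begin{lemma}\label{lem:flat}
Let $F$ be a finite orthogonal set, let $M=F^{\perp\perp}$, and put $e_M=\sum_{r\in F}\hat r$.
If $B$ is a frame containing $F$, then
\[
M=(B\setminus F)^\perp=\{x:e_M(x)=1\}.
\]
Every basis $F'$ of $M$ has $|F|$ points, and it satisfies $\sum_{r\in F'}\hat r=e_M$ and $F'^{\perp\perp}=M$.
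\end{lemma}

\begin{proof}
Put $G=B\setminus F$.
By (T2) we have $G^\perp=\{e_M=1\}$, so $G^\perp$ does not depend on $B$.
Every point of $F^\perp$ belongs to $G$ for some choice of $B$, and therefore $G^\perp=F^{\perp\perp}$.
If $F'$ is a basis of $M$, then $F'\cup G$ is a frame, and (T2) gives $\sum_{r\in F'}\hat r=e_M$.
By (D1),
\[
|F'|=\sum_{s\in F'}e_M(s)=\sum_{r\in F}\sum_{s\in F'}T(s,r)=|F|.
\]
The first assertion, applied to $F'$, gives $F'^{\perp\perp}=M$.
\end{proof}

We call $|F|$ the \emph{rank} of $M$.
The flats of rank one are the points, by (T1), and those of ranks two and three are the \emph{lines} and \emph{planes}.
Nested flats of equal rank coincide.
If $L$ is a line in a plane $\Pi$, then exactly one point $u$ of $\Pi$ is orthogonal to $L$, and $L=\Pi\cap u^\perp$; we call $u$ the \emph{pole} of $L$.
Let $A_M$ be the span of the functions $\hat q$ with $q\in M$.

\begin{lemma}\label{lem:local}
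Let $M$ be a flat.
Every $a\in A_M$ equals $\sum_{r\in F}a(r)\hat r$ for some basis $F$ of $M$.
In particular, if $a\ge0$ on $M$, then $a\ge0$ on $X$.
Moreover, $Q^{\perp\perp}$ is a flat for every finite $Q\subseteq M$.
\end{lemma}

\begin{proof}
Suppose first that $a\ge0$ on $X$.
Let $B$ diagonalize $a$, and let $F_0=\{r\in B:a(r)>0\}$.
The zero set of $a$ is $F_0^\perp$.
It contains $M^\perp$, so $F_0\subseteq M$, and any basis of $M$ containing $F_0$ is as required.
In general, since $\hat q\le e_M$ for $q\in M$, we may apply this to $a+Ce_M$ for a large constant $C$.
Finally, for $a=\sum_{q\in Q}\hat q$ the zero set is $Q^\perp$, whence $Q^{\perp\perp}=F_0^{\perp\perp}$.
\end{proof}

\section{Monotonicity of eigenvalues gives the covering law}\label{sec:covering}

The usual proof that eigenvalues increase with the operator goes through the minimax principle, and so through a count of dimensions of intersections.
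That count is what we lack.
We therefore prove monotonicity by differentiation, and deduce the geometry from it.

For $a\in A$ and $k\ge0$, put
\[
\sigma_k(a)=\sup\Bigl\{\sum_{r\in F}a(r):F\text{ orthogonal},\ |F|\le k\Bigr\},
\]
and let $\lambda_k(a)=\sigma_k(a)-\sigma_{k-1}(a)$ for $k\ge1$.
Each $\sigma_k$ is finite and convex.
By (D1), every $a\in A$ is absolutely summable over every frame.

\begin{lemma}\label{lem:fan}
If $B$ diagonalizes $a$, then $\lambda_1(a),\lambda_2(a),\dots$ are the positive values of $a$ on $B$, listed with multiplicity in nonincreasing order, and followed by zeros if there are finitely many.
\end{lemma}

\begin{proof}
Let $F$ be orthogonal, with $|F|\le k$.
Then $\sum_{r\in F}a(r)=\sum_{s\in B}w_sa(s)$, where $w_s=\sum_{r\in F}T(r,s)$.
We have $0\le w_s\le1$ by (D1), and $\sum_sw_s\le k$ by (T2).
So the sum is at most the sum of the first $k$ terms of the list, and this bound is attained by a subset of $B$.
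\end{proof}

Let $a,c\in A$.
The convex function $t\mapsto\sigma_k(a+tc)$ is locally Lipschitz, and is differentiable outside a countable set.
If it is differentiable at $t$, and $F$ attains the supremum at $t$, then
\begin{equation}\label{eq:slope}
\frac d{dt}\,\sigma_k(a+tc)=\sum_{r\in F}c(r),
\end{equation}
because the affine function determined by $F$ supports the graph at $t$.

\begin{lemma}\label{lem:weyl}
If $a,b\in A$ and $a\le b$ on $X$, then $\lambda_k(a)\le\lambda_k(b)$ for every $k$.
\end{lemma}

\begin{proof}
Put $c=b-a$.
By Lemma~\ref{lem:fan}, the suprema $\sigma_{k-1}(a+tc)$ and $\sigma_k(a+tc)$ are attained at sets $F_{k-1}\subseteq F_k$.
By~\eqref{eq:slope}, for almost every $t$ the derivative of $\lambda_k(a+tc)$ is the sum of $c$ over $F_k\setminus F_{k-1}$, which is nonnegative.
A locally Lipschitz function with this property is nondecreasing.
\end{proof}

\begin{theorem}[The covering law]\label{thm:cover}
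A flat $M$ of rank $k$ and a point $q$ lie in a common flat of rank at most $k+1$.
\end{theorem}

\begin{proof}
For $t>0$, let $a_t=e_M-t\hat q$.
Since $a_t\le e_M$ and $-a_t\le t\hat q$, Lemma~\ref{lem:weyl} gives $\lambda_{k+1}(a_t)=0$ and $\lambda_2(-a_t)=0$.
On a frame $B$ that diagonalizes it, $a_t$ is therefore positive on a set $F_+$ of at most $k$ points, negative on a set $F_-$ of at most one point, and zero elsewhere.
The sum of $a_t$ over $B$ is $k-t$, by (D1).
Hence
\[
\sigma_k(a_t)-\sigma_1(-a_t)=k-t\qquad(t>0).
\]
Fix $t$ at which both terms on the left are differentiable, and put $F=F_+\cup F_-$.
Differentiating with~\eqref{eq:slope}, we find that $\sum_{r\in F}T(r,q)=1$.
By (D1), every $s\in B\setminus F$ is orthogonal to $q$.
As $a_t(s)=0$, we also have $e_M(s)=0$, so $s$ is orthogonal to $M$.
Thus $M$ and $q$ lie in $(B\setminus F)^\perp$, which is a flat of rank $|F|\le k+1$.
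\end{proof}

\begin{corollary}\label{cor:geometry}
\begin{enumerate}
\item Every finite set $Q$ lies in a least flat $\langle Q\rangle=Q^{\perp\perp}$.
Two distinct points span a line, and a line and a point outside it span a plane.
\item Two lines in a plane meet.
\item Each set $p^\perp$ contains the line through any two of its points, and meets every line.
\item If $X$ is irreducible, then every line has at least three points.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows by induction from Theorem~\ref{thm:cover} and Lemma~\ref{lem:local}.
For (2), distinct lines have distinct poles $u,v$, and the pole of $\langle u,v\rangle$ lies on both.
The first assertion of (3) follows from (1).
For the second, let $L$ be a line.
If $p\in L$, complete $p$ to a basis of $L$; otherwise apply (2) in the plane $\Pi$ spanned by $L$ and $p$, to the lines $L$ and $\Pi\cap p^\perp$.

For (4), the line through two distinct nonorthogonal points $p,q$ has a third point, the one orthogonal to $p$.
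Now let $p\perp q$, and join them by a shortest chain in which consecutive points are not orthogonal.
Suppose that the chain has four consecutive points $p_0,p_1,p_2,p_3$.
By (3), a third point of $\langle p_1,p_2\rangle$ is orthogonal neither to $p_0$ nor to $p_3$, and the chain can be shortened.
Hence some point $x$ is orthogonal neither to $p$ nor to $q$, and $x^\perp$ meets $\langle p,q\rangle$ in a third point.
\end{proof}

\historynote
For matrices, Lemma~\ref{lem:fan} is Ky Fan's maximum principle, formula~\eqref{eq:slope} is the Hellmann--Feynman rule, and Lemma~\ref{lem:weyl} is Weyl's monotonicity theorem; see~\cite{Bhatia} for the two inequalities.
Doubly stochastic matrices have been used to obtain majorization in abstract probabilistic theories, for instance in~\cite{BBKM}.

\section{Conditioning and symmetry}\label{sec:conditioning}

With the covering law in hand, a state can be projected onto a subspace.
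We show that its probabilities there factor through the projection.
On a sphere this is the rule $\cos c=\cos a\cos b$ for a right triangle.

\begin{proposition}[The product rule]\label{prop:product}
Let $r\perp s$, let $q\in\langle r,s\rangle$, and let $x\perp s$.
Then
\[
T(x,q)=T(x,r)\,T(r,q)\qquad\text{and}\qquad T(q,x)=T(q,r)\,T(r,x).
\]
\end{proposition}

\begin{proof}
Let $L=\langle r,s\rangle$ and $h=\hat q-T(r,q)\hat r$, so that $h\in A_L$ and $|h|\le1$.
Fix $\varepsilon>0$.
By (D2) there is $\delta>0$ such that $|h(y)|\le\varepsilon$ whenever $T(y,r)>1-\delta$.
Since $\hat s=1-\hat r$ on $L$, the two functions $\varepsilon e_L+\delta^{-1}\hat s\pm h$ are nonnegative on $L$.
By Lemma~\ref{lem:local} they are nonnegative at $x$, and so $|h(x)|\le\varepsilon$.
This proves the first identity.

The second is trivial if $x=r$.
Otherwise let $\{r,u\}$ be a basis of $\langle r,x\rangle$.
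This line lies in $s^\perp$, so $u$ is orthogonal to $r$ and $s$, and hence to $q$.
Apply the first identity with $(u,x,q)$ in place of $(s,q,x)$.
\end{proof}

In higher rank, symmetry will come from Theorem~\ref{thm:C}.
A projective plane need not have coordinates in a division ring, and so it requires a direct argument.

\begin{proposition}\label{prop:pentagon}
If $X$ is irreducible and is a plane, then $T$ is symmetric.
\end{proposition}

\begin{proof}
Let $x_1$ and $x_3$ be distinct and not orthogonal, and let $x_2$ be the pole of their line.
Since the line $x_3^\perp$ has three points, it contains a point $x_4$ that is neither equal nor orthogonal to $x_2$.
Then $x_4\ne x_1$, and we let $x_5$ be the pole of $\langle x_4,x_1\rangle$.
Thus $x_i\perp x_{i+1}$, with indices modulo $5$.

No two nonconsecutive points are equal or orthogonal.
Indeed, $x_4\perp x_1$ would give $x_4=x_2$.
We have $x_5\ne x_2$ because $x_2\not\perp x_4$, and $x_5\ne x_3$ because $x_3\not\perp x_1$.
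Finally, $x_5\perp x_2$ would give $x_5=x_3$, and $x_5\perp x_3$ would give $x_5=x_2$.
So the numbers $t_{ij}=T(x_i,x_j)$ lie in $(0,1)$ for distinct nonconsecutive $i,j$.

Let $r$ be the point of $\langle x_1,x_4\rangle$ orthogonal to $x_4$.
Then $\{r,x_4,x_5\}$ is a frame, so $T(x_1,r)=1-t_{14}$ by (T2), and $T(r,x_3)=1-t_{53}$ by (D1).
Proposition~\ref{prop:product} gives
\[
t_{13}=(1-t_{14})(1-t_{53}).
\]
The same holds after any rotation or reflection of the pentagon.
Consequently the sequence
$(z_0,\dots,z_5)=(t_{13},t_{53},t_{52},t_{42},t_{41},t_{31})$
satisfies $z_k=(1-z_{k-1})(1-z_{k+1})$ for $1\le k\le4$.
With $z_0=\alpha$ and $z_1=\beta$, we obtain successively
\[
z_2=\frac{1-\alpha-\beta}{1-\alpha},\qquad
z_3=\frac{\alpha\beta}{(1-\alpha)(1-\beta)},\qquad
z_4=\frac{1-\alpha-\beta}{1-\beta},\qquad z_5=\alpha.
\]
Hence $t_{31}=t_{13}$.
\end{proof}

\historynote
The product rule is L\"uders' rule for pure states.
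It has often been adopted as an axiom, for example by Lehmann~\cite{Lehmann}.
The configuration in the last proof, with its recurrence of period five, is the \emph{pentagramma mirificum} of Napier and Gauss.

\section{The proof of Theorem B}\label{sec:B}

Without pure states, the covering law is replaced by subadditivity of the a priori probability.
We derive it again by differentiation.
It then allows us to cut any two events into orthogonal pieces on which they meet at an almost constant angle, and on such pieces the Jordan product can be computed.

Throughout the section we assume (E1)--(E3) and put $\tau(a)=\ip a1$, so that $\tau(e)=\|e\|^2$ for an event $e$.
We replace $\cP$ by its closure.
Axioms (E1) and (E2) persist, and the means of observables are dense in $V$.

\subsection{The functional calculus}
By (E1) and (E2), an observable $E$ assigns orthogonal events to disjoint sets.
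Hence $g\mapsto\int g\,dE$ is an isometry from $L^2(\tau\circ E)$ into $V$.
For two observables $E$ and $F$, the nonnegative bimeasure $\ip{E(S)}{F(S')}$ extends to a probability measure $\pi$ on $\RR^2$, and for square-integrable $g$ and $h$,
\begin{equation}\label{eq:coupling}
\Bigl\langle\int g\,dE\Bigm|\int h\,dF\Bigr\rangle=\int g(\lambda)h(\mu)\,d\pi(\lambda,\mu).
\end{equation}
If the means are $a$ and $b$, then $\|a-b\|^2=\int(\lambda-\mu)^2d\pi$.
When $a=b$, the measure $\pi$ lies on the diagonal, and so $E=F$.
We may therefore write $E=E_a$ and $g(a)=\int g\,dE_a$, and call $\tau\circ E_a$ the \emph{distribution} of $a$.
By~\eqref{eq:coupling},
\begin{equation}\label{eq:lip}
\|g(a)-g(b)\|\le\operatorname{Lip}(g)\,\|a-b\|.
\end{equation}

\begin{lemma}\label{lem:closed}
Every vector of $V$ is the mean of an observable.
\end{lemma}

\begin{proof}
Let $a$ be the limit of means $a_n$, with distributions $\nu_n$.
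The measures $\pi$ show that $(\nu_n)$ is Cauchy for the quadratic Wasserstein distance.
It therefore converges to a probability measure $\nu$, weakly and with its second moments.
For Lipschitz $g$, the limit $\Phi g=\lim g(a_n)$ exists by~\eqref{eq:lip}, and $\|\Phi g\|^2=\int g^2d\nu$.
So $\Phi$ extends to an isometry from $L^2(\nu)$ into $V$, which sends the constant $1$ to $1$ and the identity function to $a$.

Let $S$ be a Borel set with $\nu$-null boundary.
For bounded Lipschitz $g$, the norm $\|E_{a_n}(S)-g(a_n)\|$ tends to $\|1_S-g\|_{L^2(\nu)}$.
Hence $E_{a_n}(S)\to\Phi1_S$, and $\Phi1_S$ is an event.
Every indicator function is a limit in $L^2(\nu)$ of indicators of such sets.
Thus $S\mapsto\Phi1_S$ is an observable with mean $a$.
\end{proof}

Write $a\ge0$ when $\ip ae\ge0$ for all events $e$.
By (E2), and by testing against $E_a(-\infty,0)$, this holds exactly when $E_a$ is carried by $[0,\infty)$.
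The \emph{support} of such an $a$ is the event $s(a)=E_a(0,\infty)$.
For $a,b\ge0$, formula~\eqref{eq:coupling} shows that $\ip ab\ge0$, with equality exactly when $s(a)\perp s(b)$.

The sum of two orthogonal events $e,f$ is an event.
Indeed, for $a=e-f$ we have $a_+-e=a_--f$, and so
\[
\|a_+-e\|^2=\ip{a_+-e}{a_--f}=-\ip{a_+}f-\ip e{a_-}\le0.
\]
Thus $e=a_+$ and $f=a_-$, and taking supports gives $e+f=E_a(\RR\setminus\{0\})$.
It follows that $e\le f$ is equivalent to $e\perp f'$, and that in this case $f-e$ is an event.
Any two events have the least upper bound $e\vee f=s(e+f)$, and an event is orthogonal to $e\vee f$ exactly when it is orthogonal to both.

\subsection{Subadditivity}

\begin{proposition}\label{prop:subadd}
For all events $e$ and $f$, we have $\tau(e\vee f)\le\tau(e)+\tau(f)$.
\end{proposition}

\begin{proof}
Let $G$ be a function whose derivative $g$ is bounded and Lipschitz.
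By~\eqref{eq:coupling},
\[
\tau(G(b))-\tau(G(a))-\ip{g(a)}{b-a}=\int\bigl(G(\mu)-G(\lambda)-g(\lambda)(\mu-\lambda)\bigr)\,d\pi,
\]
which is $O(\|b-a\|^2)$.
Hence, for all $a,c\in V$,
\begin{equation}\label{eq:hf}
\frac d{dt}\,\tau(G(a+tc))=\ip{g(a+tc)}c,
\end{equation}
and this derivative is continuous in $t$.
It is nonnegative when $g\ge0$ and $c\ge0$.
Letting such functions $G$ increase to $1_{(0,\infty)}$, we see that $a\le b$ implies $\tau(E_a(0,\infty))\le\tau(E_b(0,\infty))$.

Now put $c=e+f$ and $a_t=e-f+tc$, for $|t|\le1$.
Since $a_t\le2e$ and $-a_t\le2f$,
\begin{equation}\label{eq:rank}
\tau\bigl(E_{a_t}(\RR\setminus\{0\})\bigr)\le\tau(e)+\tau(f).
\end{equation}
The functions $g_n(\lambda)=\max(0,1-n|\lambda|)$ decrease to $1_{\{0\}}$, and their primitives have oscillation $1/n$.
Integrating~\eqref{eq:hf}, we get $\int_{-1}^1\ip{g_n(a_t)}c\,dt\le1/n$.
So $\ip{E_{a_t}\{0\}}c=0$ for almost every $t$.
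For such $t$ we have $e\vee f\le E_{a_t}(\RR\setminus\{0\})$, and~\eqref{eq:rank} applies.
\end{proof}

\subsection{Angles between events}
Let $V_e$ be the closed span of the events below $e$, and let $U_e$ be the orthogonal projection of $V$ onto $V_e$.

\begin{lemma}\label{lem:face}
A vector $a$ lies in $V_e$ if and only if $E_a(\RR\setminus\{0\})\le e$.
\end{lemma}

\begin{proof}
Sufficiency is clear.
Let $a$ be a finite combination of events below $e$.
For large $C$, the vector $b=a+Ce$ is nonnegative and orthogonal to $e'$, so $s(b)\le e$.
The decomposition
\[
a=\int_{(0,\infty)}(\lambda-C)\,dE_b(\lambda)-C\bigl(e-s(b)\bigr)+0\cdot e'
\]
exhibits $E_a$ and shows that $|a|\perp e'$.
By~\eqref{eq:lip}, the last relation extends to all $a\in V_e$, and it gives $s(|a|)\le e$.
\end{proof}

For events $f$ and $g$, put $\varphi_f(g)=(g\vee f')-f'$.
This is an event below $f$, and an event $h\le f$ is orthogonal to it exactly when $h\perp g$.
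Together with Proposition~\ref{prop:subadd}, this gives
\begin{equation}\label{eq:sasaki}
g\perp f-\varphi_f(g)\qquad\text{and}\qquad\tau(\varphi_f(g))\le\tau(g).
\end{equation}
For $h\le f$ we have $\ip{U_fg}h=\ip gh\in[0,\tau(h)]$.
By Lemma~\ref{lem:face}, we may take for $h$ any spectral event of $U_fg$ that corresponds to a set not containing $0$.
Hence $0\le U_fg\le1$.
Moreover
\begin{equation}\label{eq:support}
s(U_fg)=\varphi_f(g),
\end{equation}
since the two sides lie below $f$ and are orthogonal to the same events below $f$.

\begin{lemma}\label{lem:angles}
Let $e,f$ be events, and let $a=U_ef$ and $b=U_fe$.
Then $a$ and $b$ have the same distribution.
If $t>0$ is not an atom of this distribution, then
\[
E_a(t,\infty)\perp f-E_b(t,\infty)\qquad\text{and}\qquad E_b(t,\infty)\perp e-E_a(t,\infty).
\]
\end{lemma}

\begin{proof}
Fix $t>0$.
For every event $h$,
\[
\ip{b-t1}h=\tau((b-t1)_+)-\ip{(b-t1)_+}{h'}-\ip{(b-t1)_-}h\le\tau((b-t1)_+).
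\]
If $E_b\{t\}=0$, then equality holds only for $h=E_b(t,\infty)$.
Now take $g=E_a(t,\infty)$, which lies below $e$, and $h=\varphi_f(g)$.
By~\eqref{eq:sasaki},
\[
\ip bh=\ip eh\ge\ip gh=\ip gf=\ip ga,\qquad\tau(h)\le\tau(g).
\]
Therefore
\[
\tau((b-t1)_+)\ge\ip{b-t1}h\ge\ip{a-t1}g=\tau((a-t1)_+).
\]
Exchanging $e$ and $f$ shows that equality holds throughout.
The numbers $\tau((a-t1)_+)$, for $t>0$, determine the distribution of $a$, so the two distributions agree.
When $t$ is not an atom, the case of equality gives $h=E_b(t,\infty)$, and~\eqref{eq:sasaki} gives $g\perp f-h$.
The other relation follows by symmetry.
\end{proof}

For an event $e$, define $L_e=\frac12(I+U_e-U_{e'})$.
It is a positive self-adjoint operator on $V$.

\begin{proposition}\label{prop:identity}
For all events $e$ and $f$, we have $L_ef=L_fe$.
\end{proposition}

\begin{proof}
Keep the notation of Lemma~\ref{lem:angles}, and fix $\varepsilon>0$.
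Choose $0=t_0<t_1<\dots<t_m$, with $t_m>1$ and with gaps at most $\varepsilon$, so that none of $t_1,\dots,t_m$ is an atom.
For $1\le i<m$ put $e_i=E_a(t_i,t_{i+1}]$, and put $e_0=e-E_a(t_1,\infty)$.
Define $f_i$ in the same way from $f$ and $b$.
Then $e=\sum e_i$ and $f=\sum f_i$, and the lemma gives $e_i\perp f_j$ for $i\ne j$.
The events $k_i=e_i\vee f_i$ are thus mutually orthogonal.
Clearly $\|U_ef-\sum t_ie_i\|\le\varepsilon$.

Consider $c_i=U_{e'}f_i$.
By~\eqref{eq:support}, its support is $(f_i\vee e)-e=k_i-e_i$.
By Lemma~\ref{lem:angles}, it has the distribution of $d_i=U_{f_i}e'$.
An event $h\le f_i$ lies below $E_b[t_i,t_{i+1}]$, so the number $\ip{d_i}h=\tau(h)-\ip bh$ lies between $(1-t_{i+1})\tau(h)$ and $(1-t_i)\tau(h)$.
Testing against the spectral events of $d_i$, we find that the common distribution is carried by $\{0\}\cup[1-t_{i+1},1-t_i]$.
Hence
\[
\|c_i-(1-t_i)(k_i-e_i)\|\le\varepsilon\|k_i\|.
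\]
These differences lie in the mutually orthogonal spaces $V_{k_i}$, and $\sum\|k_i\|^2\le1$.
So $2L_ef=f+U_ef-\sum c_i$ is within $2\varepsilon$ of
\[
f+\sum t_ie_i-\sum(1-t_i)(k_i-e_i)=e+f-\sum(1-t_i)k_i.
\]
The last expression is symmetric in $e$ and $f$, and $\varepsilon$ is arbitrary.
\end{proof}

\subsection{The product}
We use the following description of JBW-algebras~\cite[3.1.6 and 4.1.1]{HOS}.
A unital real Jordan algebra is a JB-algebra if it is a complete order unit space, with the unit as order unit, in which $-1\le a\le1$ implies $0\le a^2\le1$.
It is a JBW-algebra if, in addition, bounded increasing nets have suprema and the normal positive functionals separate points.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $J$ be the space of vectors $a$ with $-C1\le a\le C1$ for some $C$, and let $\|a\|_\infty$ be the least such $C$.
This norm dominates the norm of $V$, and the positive cone is closed, so $J$ is a complete order unit space.

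If $a=\sum\alpha_ie_i$, where the $e_i$ are finitely many orthogonal events with sum $1$, put $L_a=\sum\alpha_iL_{e_i}$.
By Proposition~\ref{prop:identity},
\begin{equation}\label{eq:La}
L_af=L_fa\qquad(f\in\cP),
\end{equation}
so $L_a$ depends only on $a$.
Since $L_f1=f$, we have $\sum L_{e_i}=I$, and the positivity of the $L_{e_i}$ gives $\|L_a\|\le\|a\|_\infty$.
Approximating an arbitrary $a\in J$ uniformly by step functions of $a$, we obtain a bounded self-adjoint operator $L_a$ that satisfies~\eqref{eq:La}.
That identity shows that $a\mapsto L_a$ is linear and that $L_ab=L_ba$ for $a,b\in J$.
Define $a\circ b=L_ab$.

We have $e\circ e=e$, and $e\circ f=0$ for orthogonal events.
Hence $a\circ a$ is the square $a^2$ of the functional calculus.
By polarization, $J$ is closed under the product, and its idempotents are the events.

Let $e\perp f$.
Then $V_e\perp V_f$, $V_e\subseteq V_{f'}$ and $V_f\subseteq V_{e'}$.
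If $g\le f'$, then $s(U_{e'}g)=(g\vee e)-e\le f'$, so $U_{e'}$ leaves $V_{f'}$ invariant.
Thus $U_e$ and $U_{e'}$ commute with $U_f$ and $U_{f'}$, and $L_e$ commutes with $L_f$.
Consequently $L_a$ commutes with $L_{a^2}$, which is the Jordan identity.
So $J$ is a JB-algebra.

For $c\ge0$ in $J$ we have $\|c\|^2\le\|c\|_\infty\tau(c)$.
A bounded increasing net therefore converges in $V$, and its limit is its supremum.
The functionals $\ip\cdot e$ are then normal, positive and separating, so $J$ is a JBW-algebra on which $\tau$ is faithful and normal.
Finally, the self-adjointness of the operators $L_a$ gives $\tau(a\circ b)=\ip ab$ and $\tau((a\circ b)\circ c)=\tau(a\circ(b\circ c))$.
\end{proof}

Since $U_e=2L_e^2-L_e$ is quadratic in $e$, any three orthogonal events satisfy
\[
U_{e+f+g}=U_{e+f}+U_{e+g}+U_{f+g}-U_e-U_f-U_g.
\]
This is the absence of third-order interference, in the sense of Sorkin~\cite{Sorkin,BMU}.
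In finite dimension, the theorem takes the following elementary form.

\begin{corollary}\label{cor:finite}
Let $u$ be a nonzero vector of a Euclidean space $V$, and let $\mathcal F$ be a family of orthogonal sets of nonzero vectors, each with sum $u$.
Suppose that any two vectors of $\bigcup\mathcal F$ have nonnegative inner product, and that every vector of $V$ lies in the span of a member of $\mathcal F$.
Then $V$ is a Euclidean Jordan algebra with unit $u$, in which each member of $\mathcal F$ consists of orthogonal idempotents.
\end{corollary}

\begin{proof}
Scale the inner product so that $\|u\|=1$, and take as events the sums of subsets of members of $\mathcal F$.
\end{proof}

A finite-dimensional spectral convex set with symmetric transition probabilities provides such a family.
So the preservation of purity by filters can be deleted from the finite-dimensional theorem of Alfsen and Shultz~\cite{AS78,ASbook}.
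A strongly symmetric spectral convex body also provides such a family~\cite{BMU}.
The Jordan structure found by Barnum and Hilgert~\cite{BH} is thus a special case, in which the group is needed only to produce the family.

\historynote
The operators $L_e$, and the observation that the identity $L_ef=L_fe$ yields a Jordan product, are due to Alfsen and Shultz~\cite{AS78,AS79}.
What is new here is the derivation of that identity from (E1)--(E3).
The integration over $t$ in Proposition~\ref{prop:subadd} is the spectral averaging of perturbation theory.
Lemma~\ref{lem:angles} imitates the variational definition of the principal angles between two subspaces.

\section{The proof of Theorem C}\label{sec:C}

The product rule makes ratios of probabilities consistent, so that every vector receives a weight.
This weight is additive on orthogonal vectors.
Comparing two orthogonal bases then shows that it is quadratic.

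\begin{proof}[Proof of Theorem~\ref{thm:C}]
\emph{Step 1: ratios.}
For orthogonal nonzero vectors $x,y$, let
\[
\rho(y,x)=T(x+y,y)/T(x+y,x).
\]
This number is positive, $\rho(x,y)=\rho(y,x)^{-1}$, and $\rho(\lambda y,\lambda x)=\rho(y,x)$ for $\lambda\in D^\times$.
Let $z$ be nonzero and orthogonal to both, and put $v=x+y+z$.
By (L2) we have $\rho(y,x)=T(v,y)/T(v,x)$.
By (L1) and (L2) we have $T(v,y)+T(v,z)=T(v,y+z)$.
Hence
\begin{equation}\label{eq:rho}
\rho(y,x)=\rho(y,z)\rho(z,x),\qquad\rho(y+z,x)=\rho(y,x)+\rho(z,x).
\end{equation}

\emph{Step 2: a multiplicative function on the scalars.}
Put $m_{x,y}(\lambda)=\rho(\lambda y,x)/\rho(y,x)$.
The first identity in~\eqref{eq:rho} gives $m_{x,y}=m_{z,y}$.
In particular, $m_{x,y}$ does not change when $x$ is rescaled.
Therefore
\[
\rho(y,x)=\rho(\lambda y,\lambda x)=m_{x,y}(\lambda)\,m_{y,x}(\lambda)^{-1}\rho(y,x),
\]
so $m_{x,y}=m_{y,x}$.
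Thus $m_{x,y}$ does not change when $y$ is rescaled, which means that it is multiplicative.
Moreover $m_{x,y}=m_{y,x}=m_{z,x}=m_{x,z}$.
Every nonzero $w\perp x$ is the sum of a multiple of $y$ and a vector orthogonal to $x$ and $y$, so the second identity in~\eqref{eq:rho} gives $m_{x,w}=m_{x,y}$.
Any two vectors have a common nonzero orthogonal vector.
Hence all the functions $m_{x,y}$ are one homomorphism $m\colon D^\times\to(0,\infty)$.

\emph{Step 3: the weight of a vector.}
Set $m(0)=0$ and $\rho(0,x)=0$.
For $x\ne0$, define $N_x$ on $W$ by $N_x(\alpha x+w)=m(\alpha)+\rho(w,x)$, where $w\perp x$.
Let $y\perp x$ be nonzero, and write $v\in W$ as $\alpha x+\beta y+z$ with $z\perp x,y$.
By~\eqref{eq:rho},
\[
N_x(v)=m(\alpha)+m(\beta)\rho(y,x)+\rho(z,x)=\rho(y,x)N_y(v).
\]
So all the functions $N_x$ are proportional.
Fix one of them, $N$; then $N_x=N/N(x)$, since $N_x(x)=1$.
For orthogonal nonzero $x,w$, we obtain
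\begin{equation}\label{eq:N}
N(\alpha x)=m(\alpha)N(x),\quad N(x+w)=N(x)+N(w),\quad T(x+w,x)=\frac{N(x)}{N(x+w)}.
\end{equation}

\emph{Step 4: the parallelogram law.}
Fix orthogonal nonzero $x,y$, and let $u$ span the orthogonal complement of $x+y$ in $Dx+Dy$.
The vectors $x,y,x+y,u$ span four distinct rays.
Let $P_1,\dots,P_4$ be the orthogonal projections of $Dx+Dy$ onto them, in this order.
By~\eqref{eq:N},
\[
N(P_1v)+N(P_2v)=N(P_3v)+N(P_4v)\qquad(v\in Dx+Dy).
\]
Write $\Delta_hf(v)=f(v+h)-f(v)$, and apply $\Delta_{h_2}\Delta_{h_3}\Delta_{h_4}$ with $h_i\in\ker P_i$.
The last three terms disappear.
The kernels are $Dx$, $Du$ and $D(x+y)$, and $P_1$ maps each of them onto $Dx$.
Hence $\Delta_\alpha\Delta_\beta\Delta_\gamma m=0$ for all $\alpha,\beta,\gamma\in D$.
This says that $m(\alpha+\beta)-m(\alpha)-m(\beta)$ is biadditive.
As $m(-1)=1$, we conclude that
\[
m(\alpha+\beta)+m(\alpha-\beta)=2m(\alpha)+2m(\beta).
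\]

\emph{Step 5: completion.}
It follows that $m(k\cdot1)=k^2$ for integers $k$, so $D$ has characteristic zero, and $m$ is a positive definite quadratic form on the $\QQ$-vector space $D$.
By the Cauchy--Schwarz inequality, $|\alpha|=m(\alpha)^{1/2}$ satisfies the triangle inequality.
It is therefore an absolute value on $D$ that extends the usual one on $\QQ$.
The completion $\FF$ of $D$ is a real Banach division algebra.
By the Gelfand--Mazur theorem it is $\RR$, $\CC$ or $\HH$, and its norm, being multiplicative, is the usual one.

Any two vectors of $W$ lie in the span of finitely many orthogonal vectors $x_i$, and $N(\sum\alpha_ix_i)=\sum|\alpha_i|^2N(x_i)$.
So $N^{1/2}$ is a norm that satisfies the parallelogram law, and the completion $H$ of $W$ is a Hilbert space over $\FF$.
If $x\perp w$ in $W$, then $\|\alpha x+w\|^2=\|\alpha x\|^2+\|w\|^2$ for all $\alpha$ in a dense subset of $\FF$, so $x\perp w$ in $H$.
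The last identity in~\eqref{eq:N} is then (Born) for rays that are neither equal nor orthogonal.
For the other pairs, (Born) holds by hypothesis.
\end{proof}

\historynote
The elimination by finite differences in Step~4 is the device used to prove the Darmois--Skitovich characterization of the normal law; see~\cite{KLR}.

\section{The proof of Theorem A}\label{sec:A}

We need two classical results.
The first is the coordinatization theorem of Birkhoff, von Neumann and Baer, in the following form (see~\cite[Chapter~14]{FF} and~\cite[Section~3]{Holland}).
Suppose that a projective geometry has four independent points and at least three points on each line.
Suppose also that it carries a symmetric irreflexive relation $\perp$ for which every set $p^\perp$ is a hyperplane.
Then it is the geometry of rays of a hermitian space, with $\perp$ as orthogonality.
The second says that a JBW-factor whose unit is a sum of three orthogonal minimal projections is isomorphic to $H_3(\FF)$, where $\FF$ is $\RR$, $\CC$, $\HH$ or $\OO$~\cite[Theorem~5.3.8]{HOS}.

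\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:sym}, we may assume that $X$ is balanced.
Distinct sectors are orthogonal, so the frames of $X$ are the unions of frames of the sectors, and each sector satisfies the axioms.
We may thus assume that $X$ is irreducible.

\emph{Case 1: there are no four mutually orthogonal points.}
Then $X$ is a plane, and $T$ is symmetric by Proposition~\ref{prop:pentagon}.
Divide the inner product of Lemma~\ref{lem:sym} by $3$, and let $V$ be the completion of $A$.
The functions $e_M$, for the flats $M$, satisfy (E1)--(E3), with $1=e_X$.
Let $J$ be the algebra given by Theorem~\ref{thm:B}.
On its projections, which are limits of the $e_M$, the trace $\tau$ takes only the values $0,\frac13,\frac23,1$.
So every $\hat p$ is a minimal projection.

A central projection either dominates $\hat p$ or is orthogonal to it.
By irreducibility the same alternative holds for all $p$, so $J$ is a factor, and $J\cong H_3(\FF)$.
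In particular $V$ has finite dimension, and $A=J$.
By (S), every minimal projection is some $\hat p$.
Finally, $T(p,q)=3\tau(\hat p\circ\hat q)=\Tr(\hat p\circ\hat q)$, which is (Born) when $\FF\ne\OO$.

\emph{Case 2: there are four mutually orthogonal points.}
By Corollary~\ref{cor:geometry}, the points and lines of $X$ satisfy the hypotheses of the coordinatization theorem.
Indeed, the Veblen--Young axiom follows from parts (1) and (2), and orthogonal points are independent by part (3).
So $X$ is the set of rays of a hermitian space $W$ over a division ring $D$.
Condition (L1) holds by Lemma~\ref{lem:flat}, and (L2) by Proposition~\ref{prop:product}.
Theorem~\ref{thm:C} gives dense inclusions $D\subseteq\FF$ and $W\subseteq H$ under which (Born) holds.
It remains to show that both inclusions are equalities.

Fix orthogonal nonzero $x,y\in W$, let $L$ be their line, and let $\lambda\in\FF$.
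By density, the projections onto the rays in $L$ span the real vector space of self-adjoint operators on $\FF x+\FF y$.
The projection $P$ onto $\FF(x+\lambda y)$ therefore defines, through its expectations, an element of $A_L$.
By Lemma~\ref{lem:local} and the density of $W$, the operator $P$ is a real combination of the projections onto two orthogonal rays in $L$.
It must then equal one of them.
So $\FF(x+\lambda y)$ contains a nonzero vector of $Dx+Dy$, and $\lambda\in D$.
Hence $D=\FF$.

For completeness we follow Gudder and Holland~\cite{GH}.
Let $h\in H$, choose a maximal orthonormal subset $B$ of $W\cap h^\perp$, and extend it to a maximal orthonormal subset $B\cup C$ of $W$, with $C$ disjoint from $B$.
If $C$ had two elements, some nonzero combination of them would be orthogonal to $h$ and to $B$.
So $|C|\le1$.
Axiom (T2) is Parseval's identity for $B\cup C$ at the vectors of $W$, and hence $B\cup C$ is an orthonormal basis of $H$.
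As $h\perp B$, the vector $h$ lies in the span of $C$, and so in $W$.
\end{proof}

\section{Remarks}\label{sec:remarks}

We end with the limits of the theorems and their bearing on axiomatization.

\begin{remark}[Sectors of rank two]\label{rem:two}
Let $X$ be a line, and let $Y$ be the space of functions in $A$ whose sum over a frame is zero, with the supremum norm.
By (S), the map $q\mapsto2\hat q-1$ identifies $X$ with the unit sphere of $Y$.
If $T$ is symmetric, then $\ip aa=2\|a\|^2$ on $Y$, so $Y$ is an inner product space.
Without symmetry, other norms occur.
On the unit sphere of a smooth, strictly convex normed space of finite dimension, put $T(p,q)=\frac12(1+\ell_p(q))$, where $\ell_p$ is the norming functional of $p$.
This is a balanced spectral space, so Theorem~\ref{thm:A} does need three orthogonal points.
\end{remark}

\begin{remark}[The role of (S) and (L2)]
The rays of $\QQ^n$, with (Born), form a symmetric transition probability space that satisfies the product rule but not (S).
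Next, for rays of $\RR(t)^n$ with $n\ge3$, let $T(x,y)$ be the integral over $0\le t\le1$ of the Born probability of the pair $x(t),y(t)$.
This is again a symmetric transition probability on a hermitian space.
For the vectors $e_1,te_2,te_3$, condition (L2) would say that the integral of a product of two strictly decreasing functions is the product of their integrals, which is false.
So the covering law, even with symmetry, does not imply the Born rule.
\end{remark}

\begin{remark}[Axioms without vectors]
In an irreducible space of Theorem~\ref{thm:A}, the scalars are complex exactly when $\dim A_L=4$ for a line $L$.
If, in addition, the frames are countably infinite, then the sets $Q^{\perp\perp}$ form the lattice of closed subspaces of $\ell^2$, and Gleason's theorem describes their countably additive measures.
These are the events and measures of the standard models of~\cite{AI}.
There is no conflict with the nonexpressibility result of that paper, since (T2) ranges over all frames and (S) over all real coefficients.
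The hypotheses of Theorem~\ref{thm:C}, by contrast, involve only finitely many rays at a time.
Even in a countable structure, they force the scalars to lie in $\HH$ and the probabilities to obey the Born rule.
\end{remark}

Theorem~\ref{thm:B} depends on an a priori probability, and it says nothing about algebras of type~III.
Condition (D1) plays the corresponding part in Theorem~\ref{thm:A}.
In finite rank it implies that all frames have the same size, and we do not know whether this consequence suffices.

\begin{question}
Let $(X,T)$ be an irreducible spectral transition probability space that satisfies (D2), and all of whose frames have the same finite size $n\ge3$.
Must (D1) hold?
\end{question}

\end{document}
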